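# Darboux equivalence and eigenfunctions of generalized Macdonald–Ruijsenaars systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every generalized Macdonald–Ruijsenaars system of Feigin and Silantyev is a Darboux transform of an ordinary Macdonald–Koornwinder system attached to the relative Weyl group. The intertwining difference operator gives all joint eigenfunctions with generic eigenvalues. It also gives polynomial eigenfunctions and difference equations in the spectral parameter. The proof rests on a criterion that derives complete integrability from the singularities of the powers of one difference operator. We then construct explicit Macdonald–Ruijsenaars operators for the exceptional Lie superalgebras $D(2,1;\varkappa)$, $F(4)$, $G(3)$ and prove that they are completely integrable.

**Keywords:** double affine Hecke algebra; Macdonald operator; Darboux transformation; bispectrality; Lie superalgebra

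## 1. Introduction

This paper has two aims. The first is to solve the eigenvalue problem for the generalized Macdonald–Ruijsenaars systems at generic eigenvalues. The second is to construct such systems for the exceptional Lie superalgebras.

An ordinary Macdonald–Ruijsenaars system is a family of commuting difference operators $M_f$, labelled by Weyl invariant Laurent polynomials $f$. Its spectral theory is governed by a double affine Hecke algebra (DAHA) [C, M, S1, S2]. Deformations in type $A$ were found by Chalykh [Ch1] and by Sergeev and Veselov [SV1, SV2]. Feigin and Silantyev [FS] showed that, for every root system and suitable parameters, the operators $M_f$ restrict to commuting operators $\overline{M_f}$ on certain affine planes. They also found a Koornwinder operator for two kinds of particles. They posed the description of the eigenfunctions as a major open problem [FS, §7]. The difficulty is that Macdonald polynomials may have poles at these parameters, and the singular hyperplanes of $\overline{M_f}$ need not form a reflection arrangement.

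In type $A$ one has the super Macdonald polynomials [SV2], their orthogonality relations [AHL] and integral representations of eigenfunctions [FN]. Baker–Akhiezer functions are known for several configurations with integer multiplicities [Ch1, Ch2, MRV]. The closest general result is due to Berest and Chalykh [BC]. They intertwine deformed *rational differential* Calogero–Moser operators with those of a Coxeter group. A trigonometric differential example in rank two is given in [FV]. The argument of [BC] uses the local nilpotency of the commutator with the Hamiltonian, which fails for difference operators.

Our first main result (Theorem 4.1) attaches to each restricted system of [FS] an explicit ordinary system $\{M'_f\}$, together with nonzero difference operators $\mathcal S,\mathcal S^*$ such that
$$\overline{M_f}\,\mathcal S=\mathcal S\,M'_{\bar f},\qquad \mathcal S^*\,\overline{M_f}=M'_{\bar f}\,\mathcal S^*. \tag{1.1}$$
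Here $\bar f$ is the restriction of $f$ to a plane of spectral parameters. For generic eigenvalues, $\mathcal S$ is a bijection between the spaces of meromorphic eigenfunctions. The proof uses no classification.

Our second main result (Theorem 5.2) gives the same equivalence for the deformed $A$ and $BC$ operators without integrality conditions on the parameters, and for three new operators attached to $D(2,1;\varkappa)$, $F(4)$ and $G(3)$. Differential operators for these three root systems were introduced in [SV1]. We know of no earlier difference versions.

Several tools are borrowed. Applying a polynomial in the Hamiltonian to a function that vanishes on the singular locus is an idea of Berest and Chalykh (see [Ch2, BC]). We also use residue conditions in the style of [GKV], Lusztig's localization of Hecke algebras [L], and folded galleries [R].

Section 2 recalls the ordinary systems and introduces the *type* of an algebra of difference operators. Section 3 proves that algebras of the same type with matching symbols are intertwined. Section 4 computes the type of the restricted systems. Section 5 treats the root systems of Lie superalgebras. We work with real step parameters, and Remark 5.3 extends the intertwining relations to complex ones.

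## 2. Macdonald–Ruijsenaars systems and their singularities

### 2.1. Notation

Let $V$ be a Euclidean space and let $L\subset V$, $P\subset V^*$ be lattices of full rank. Let $W$ be a finite reflection group preserving both lattices. It may be reducible and may have fixed vectors.

Put $T=V_{\mathbb C}/2\pi iP^*$. Then $\mathbb C[T]$ is spanned by the $e^\mu$, $\mu\in P$, and there is a real part map $\operatorname{Re}\colon T\to V$. The group $\Gamma=W\ltimes L$ acts on $V$, on $T$ and on functions, with $\tau(\nu)\varphi(x)=\varphi(x-\nu)$. Let $\mathbb D$ be the algebra of finite sums $\sum_{\nu\in L}a_\nu\tau(\nu)$ with $a_\nu\in\mathbb C(T)$.

Let $\Sigma$ be the set of primitive $\alpha\in P$ that are negated by a reflection of $W$. For $\alpha\in\Sigma$ we have $\alpha(L)=p_\alpha\mathbb Z$ with $p_\alpha>0$. For primitive $\alpha$ write $H(\alpha,z)=\{e^\alpha=z\}$.

A *mirror* is a prime divisor $H\subset T$ fixed pointwise by some $r\ne1$ in $\Gamma$. Then $r$ is the reflection in $\operatorname{Re}H$. Each reflection of $\Gamma$ has one or two mirrors. A *weight* is an element $\delta\in P\otimes\mathbb Q$ such that $(1-s)\delta\in(1-s)P$ for every reflection $s\in W$. The orbit sum of $e^\delta$ is denoted by $m_\delta$.

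### 2.2. Double affine Hecke algebra

Choose a $\Gamma$-stable set of reflecting hyperplanes of $\Gamma$ that contains those of $W$, and call them *walls*. To each half-space $\mathfrak a=\{\alpha<y\}$ bounded by a wall, with $\alpha\in\Sigma$, attach a function
$$c_{\mathfrak a}=t_{\mathfrak a}^{-1}\prod_j\frac{1-e^\alpha/z_j}{1-e^\alpha/z_j^0},\qquad t_{\mathfrak a}^2=\prod_j z_j^0/z_j,\qquad c_{\gamma\mathfrak a}=\gamma c_{\mathfrak a}\quad(\gamma\in\Gamma).$$
Here the $H(\alpha,z_j^0)$ are the mirrors over the wall, and the $z_j\in\mathbb C^*$ are parameters.

Fix an alcove $A$ whose closure contains $0$. Let $s_i,c_i,t_i$ correspond to the half-spaces bounding $A$. The DAHA $\mathcal H$ is generated by $\mathbb C[T]$, the stabilizer of $A$ in $\Gamma$, and the operators $T_i=t_i+c_i(s_i-1)$. Put
$$\phi_\alpha=\prod_{0\le y<p_\alpha}c_{\{\alpha<y\}},\qquad c_\nu=\prod_{\alpha\in\Sigma}\ \prod_{0\le y<\alpha(\nu)}c_{\{\alpha<y\}}.$$
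Regard $\phi_\alpha$ as a function of $e^\alpha$. Given a choice of positive roots, define $k_\alpha$ and $\rho$ by
$$\phi_\alpha(\infty)=\phi_\alpha(0)^{-1}=e^{k_\alpha p_\alpha/2},\qquad \rho=\tfrac12\sum_{\alpha\in\Sigma_+}k_\alpha\alpha. \tag{2.1}$$
Thus $c_\nu\to e^{\rho(\nu)}$ deep in the positive chamber. We view elements of $\mathbb C[L]$ as functions of $\lambda\in V_{\mathbb C}^*$ through $\tau(\nu)=e^{-\lambda(\nu)}$.

We use three standard facts [C, M]. The reference [S1] treats the irreducible factors in the present generality.

**(M1)** The algebra $\mathcal H$ preserves $\mathbb C[T]$. The elements $T_\gamma$, $\gamma\in\Gamma$, defined by reduced expressions, form a basis of $\mathcal H$ over $\mathbb C[T]$.

**(M2)** For $f\in\mathbb C[L]^W$, let $M_f\in\mathbb D^W$ be the operator by which the element $f(Y)\in\mathcal H$ acts on invariant functions, where $Y$ denotes the Cherednik operators. The map $f\mapsto M_f$ is an isomorphism onto an algebra $\mathfrak R$, the *Macdonald–Ruijsenaars system*. For a dominant weight $\lambda$,
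$$M_fm_\lambda=f(\lambda-\rho)\,m_\lambda+\text{lower orbit sums}.$$

The third fact is stated in the next subsection.

### 2.3. Harish-Chandra series

Fix $\zeta\in V$ on which no nonzero element of $P$ vanishes, and use it to choose the positive roots. For a Laurent polynomial let $\deg_\zeta$ be the largest value of $\mu(\zeta)$ over its exponents $\mu$. Extend $\deg_\zeta$ to quotients by subtraction, and to $\mathbb D$ by taking the maximum over the coefficients.

Let $\mathbb F$ be the fraction field of $\mathbb C[L]$. Consider the ring of series $\sum_{\mu\in P\otimes\mathbb Q}e^\mu b_\mu(\lambda)$, $b_\mu\in\mathbb F$, that have finitely many terms above each value of $\mu(\zeta)$. The multiplication is determined by $b(\lambda)e^\mu=e^\mu b(\lambda+\mu)$. Expanding the coefficients embeds $\mathbb D$ in this ring.

Call $C\in\mathbb D$ *bounded* if $\deg_{\pm\zeta}C\le0$. Its *symbol* $\sigma_C\in\mathbb C[L]$ is the coefficient of $e^0$. Call $C$ *nondegenerate* if the shifts occurring in $\sigma_C$ span $V$. In that case $\sigma_C(\lambda+\mu)\not\equiv\sigma_C(\lambda)$ for $\mu\ne0$. Recursion then gives a unique series $\Psi_C=1+\text{lower terms}$ with $C=\Psi_C\sigma_C\Psi_C^{-1}$, and every series commuting with $C$ lies in $\Psi_C\mathbb F\Psi_C^{-1}$.

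By (M2), $M_f$ is bounded with symbol $f(\lambda-\rho)$. Hence there is a series $\Psi$ with $M_f=\Psi f(\lambda-\rho)\Psi^{-1}$ for all $f$. The formal eigenfunction $\Phi_\lambda=\Psi e^\lambda$ is the Harish-Chandra series.

**(M3)** For every weight $\kappa$, the sum $\Psi^{-1}m_\kappa\Psi=\sum_\mu e^\mu d_\mu(\lambda)$ is finite, and $d_\kappa\ne0$.

This is the Pieri formula. It holds for all parameters, because the $d_\mu$ are regular in the parameters at generic $\lambda$, and $d_\kappa$ is a product of ratios of nonzero binomials.

### 2.4. Types

A *type* is a family of functions $\vartheta_\alpha\colon\mathbb C^*\to\mathbb Z$, $\alpha\in\Sigma$, with the following properties:

- $\vartheta_{w\alpha}=\vartheta_\alpha$ for $w\in W$;
- $\vartheta_\alpha$ descends to a finitely supported function on $\mathbb C^*/e^{p_\alpha\mathbb Z}$ with sum zero;
- $\vartheta_\alpha(z)\ge-1$, with equality only if $H(\alpha,z)$ is a mirror.

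A Macdonald–Ruijsenaars system determines the type
$$\vartheta_\alpha(z)=\sum_{j\in\mathbb Z}\operatorname{ord}_{\,ze^{jp_\alpha}}\phi_\alpha . \tag{2.2}$$
Every type arises in this way. Indeed, take all reflecting hyperplanes of $\Gamma$ as walls. The denominator of $\phi_\alpha$ then contains one mirror from each $L$-orbit, and its zeros can be prescribed freely for one $\alpha$ in each $W$-orbit.

Let $\mathcal E_\vartheta$ be the set of $D=\sum a_\nu\tau(\nu)\in\mathbb D^W$ satisfying two conditions.

**(P)** The $a_\nu$ have at most simple poles, all on mirrors, and $a_\nu+a_{r\nu}$ is regular along each mirror of $r$.

**(Z)** If $\vartheta_\alpha(z)\ge0$, then $a_\nu$ is regular along $H(\alpha,z)$. If moreover $0\le\log|z|<\alpha(\nu)$, it vanishes there to order at least $\vartheta_\alpha(z)$.

**Lemma 2.1.** *An operator $D\in\mathbb D^W$ satisfies* (P) *if and only if it preserves $\mathbb C[T]^W$. The set $\mathcal E_\vartheta$ is an algebra containing $\mathbb C[T]^W$.*

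**Proof.** Let $x$ be a generic point of a prime divisor $H$. The points $x-\nu$ have distinct images in $T/W$, with one exception. If $H$ is a mirror of $r$ and $r\nu\neq\nu$, the images of $x-\nu$ and $x-r\nu$ coincide along $H$ and separate to first order. Therefore, over the local ring of $H$, the vectors $(\varphi(x-\nu))_\nu$ with $\varphi\in\mathbb C[T]^W$ span the module of all $(\varphi_\nu)$ subject only to $\varphi_\nu=\varphi_{r\nu}$ on $H$. Here $\nu$ runs over any finite set. This proves the first claim.

Condition (Z) is preserved by products. If $0\le\log|z|<\alpha(\nu+\nu')$, then either $\log|z|<\alpha(\nu)$ or $0\le\log|z|-\alpha(\nu)<\alpha(\nu')$. ∎

The next lemma replaces the nilpotency used in the differential case.

**Lemma 2.2.** *If $0\ne D\in\mathcal E_\vartheta$, then $\deg_\zeta D+\deg_{-\zeta}D\ge0$.*

**Proof.** The width $\deg_\zeta a+\deg_{-\zeta}a$ of a rational function $a$ is additive in its divisor. It is nonnegative on each prime divisor and equals $|\alpha(\zeta)|$ on $H(\alpha,z)$.

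Choose $\nu$ of maximal length with $a_\nu\ne0$, and let $\alpha\in\Sigma$ satisfy $\alpha(\nu)\ge0$. Suppose $a_\nu$ has a pole on a mirror $H(\alpha,z)$ of $r$. Then $r\nu\ne\nu$ and $a_{r\nu}\ne0$. So $|r\nu|\le|\nu|$, which forces $0\le\log|z|<\alpha(\nu)$.

Together with (Z), this shows that the order of $a_\nu$ along $H(\alpha,z)$ is at least $\vartheta_\alpha(z)$ in that range of $z$, and is nonnegative outside it. The range consists of $\alpha(\nu)/p_\alpha$ full periods, so these orders have nonnegative sum. There are no other poles. Hence $a_\nu$ has nonnegative width. ∎

**Definition 2.3.** An algebra $\mathcal C\subset\mathbb D^W$ *has type* $\vartheta$ if there is a nonzero $g\in\mathbb C[T]^W$ such that, for all $D\in\mathcal C$, the operator $Dg$ satisfies (P) and $gDg\in\mathcal E_\vartheta$.

A single $g$ must serve for the whole algebra, and any invariant multiple of it then serves as well. The system $\mathfrak R$ has type (2.2). This is a special case of Proposition 4.2 below, whose proof does not use Section 3.

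## 3. Intertwining operators

**Theorem 3.1.** *Let $\mathfrak R=\{M_f\}$ be a Macdonald–Ruijsenaars system. Let $\mathcal C\subset\mathbb D^W$ be a commutative algebra of bounded operators containing a nondegenerate operator $C$. Suppose that $\mathcal C$ and $\mathfrak R$ have the same type $\vartheta$. Suppose also that there is a weight $\delta$ such that for every $D\in\mathcal C$*
$$\sigma_D(\lambda+\delta)=f_D(\lambda-\rho)\quad\text{with } f_D\in\mathbb C[L]^W. \tag{3.1}$$
*Then there are nonzero $W$-invariant operators $\mathcal S\in e^\delta\mathbb D$ and $\mathcal S^*\in e^{-\delta}\mathbb D$, and a nonzero $f_0\in\mathbb C[L]^W$, such that*
$$D\,\mathcal S=\mathcal S M_{f_D},\qquad \mathcal S^*D=M_{f_D}\mathcal S^*\quad(D\in\mathcal C),\qquad \mathcal S^*\mathcal S=M_{f_0}. \tag{3.2}$$

**Proof.** Choose one $g$ for both algebras and put $\sigma=\sigma_C$. Let $W$ act by $w\cdot\lambda=w(\lambda-\rho)+\rho$. The invariants of this action in $\mathbb C[L]$ are exactly the symbols of the elements of $\mathfrak R$.

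*Step 1.* For a weight $\mu$ define $M_{\mu j}\in\mathfrak R$ and a linear map $\mathsf P_\mu$ by
$$\prod_{w\in W}\bigl(z-\sigma(w\cdot\lambda+\mu)\bigr)=\sum_jz^j\sigma_{M_{\mu j}}(\lambda),\qquad \mathsf P_\mu(D)=\sum_jC^jDM_{\mu j}.$$
Write $\Psi_C^{-1}D\Psi=\sum_\kappa e^\kappa b_\kappa$. Then $\mathsf P_\mu$ multiplies $b_\kappa$ by
$$\prod_{w\in W}\bigl(\sigma(\lambda+\kappa)-\sigma(w\cdot\lambda+\mu)\bigr).$$
This factor vanishes for $\kappa=\mu$. By nondegeneracy it vanishes for at most $|W|$ values of $\kappa$. Since $\sigma(\lambda+\delta)$ is invariant, it vanishes for $\kappa=\delta$ only when $\mu=\delta$.

*Step 2. If $D\in g\mathcal E_\vartheta g$, then only finitely many $b_\kappa$ are nonzero.* Let $D'\ne0$ lie in the span of $\mathcal CD\mathfrak R$. Then $gD'g\in\mathcal E_\vartheta$ and $\deg_{-\zeta}D'\le\deg_{-\zeta}D$. By Lemma 2.2, $\deg_\zeta D'\ge-k$ for a constant $k$ depending only on $D$.

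Apply to $D$ the maps $\mathsf P_\mu$ for the finitely many $\mu$ with $b_\mu\ne0$ and $\mu(\zeta)\ge-k$. The result has degree less than $-k$, so it is zero. Thus each nonzero $b_\kappa$ is killed by one of these maps, and Step 1 gives the claim.

*Step 3.* Take $D=g^2$ and choose $\mu_0$ with $b_{\mu_0}\ne0$. Put $\kappa=\delta-\mu_0$, and let the $d_\mu$ be as in (M3). For $M\in\mathfrak R$, the sum $\Psi_C^{-1}g^2Mm_\kappa\Psi$ is finite, and its coefficient of $e^\delta$ is
$$\sum_\mu b_{\delta-\mu}(\lambda+\mu)\,d_\mu(\lambda)\,\sigma_M(\lambda+\mu).$$
The homomorphisms $M\mapsto\sigma_M(\lambda+\mu)$ are distinct, hence linearly independent over $\mathbb F$. The one with $\mu=\kappa$ has a nonzero coefficient. So the sum is nonzero for some $M$. Put
$$\mathcal S=\Bigl(\prod_{\mu\ne\delta}\mathsf P_\mu\Bigr)(g^2Mm_\kappa), \tag{3.3}$$
where $\mu$ runs over the other exponents occurring in $\Psi_C^{-1}g^2Mm_\kappa\Psi$. Then $\mathcal S=\Psi_Ce^\delta b\,\Psi^{-1}$ with $0\ne b\in\mathbb F$. The first relation in (3.2) follows from (3.1).

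*Step 4.* Repeat Steps 1–3 with left and right interchanged, using the expansion $\Psi^{-1}D\Psi_C=\sum b_\kappa e^{-\kappa}$. This gives a nonzero operator $\mathcal S^*=\Psi b^*e^{-\delta}\Psi_C^{-1}$ satisfying the second relation.

The product $\mathcal S^*\mathcal S=\Psi b^*b\Psi^{-1}$ lies in $\mathbb D$, so its leading term $b^*b$ lies in $\mathbb C[L]$. Hence $b^*b$ satisfies an equation over the invariants with nonzero constant term. Multiplying $\mathcal S^*$ on the left by a suitable polynomial in $\mathcal S^*\mathcal S$ over $\mathfrak R$ gives the third relation. ∎

**Corollary 3.2.** *Under the assumptions of Theorem 3.1 the following hold.*

1. *The operators $\mathcal SM_f\mathcal S^*$ commute with each other and with $\mathcal C$. Among them are $\dim V$ algebraically independent operators.*
2. *If $\mathbb C[L]$ is finite over $\{f_D\}$, one can arrange that $\mathcal S\mathcal S^*\in\mathcal C$. Otherwise enlarge $\mathcal C$ by the operators in part 1. Let $\chi$ be a character of $\mathcal C$ with $\chi(\mathcal S\mathcal S^*)\ne0$. Then $\mathcal S$ maps the meromorphic solutions on $V_{\mathbb C}$ of $M_{f_D}\varphi=\chi(D)\varphi$ bijectively onto those of $D\psi=\chi(D)\psi$, where $D$ runs over $\mathcal C$.*
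3. *Let $P_\lambda$, $\lambda\in-\delta+P$, be a Macdonald–Koornwinder polynomial of $\mathfrak R$ with $f_0(\lambda-\rho)\ne0$. Then $\mathcal SP_\lambda$ is a Laurent polynomial eigenfunction of $\mathcal C$ with leading exponent $\lambda+\delta$.*
4. *The series $\psi_\lambda=\mathcal S\Phi_\lambda$ is an eigenfunction of every element of $\mathbb D$ commuting with $C$. It is bispectral: for $h\in g^2\mathbb C[T]^W$ there is a finite expansion $h\psi_\lambda=\sum_\mu u_\mu(\lambda)\psi_{\lambda+\mu}$ with $u_\mu\in\mathbb F$.*
5. *If $\vartheta=0$, then $e^{-\lambda}\psi_\lambda$ is rational on $T$, so $\psi_\lambda$ is of Baker–Akhiezer form.*

**Proof.** (1) These operators lie in $\Psi_C\mathbb F\Psi_C^{-1}$, and they satisfy (3.2) with $f_D=f_0f$.

(2) In the finite case, take the equation in Step 4 over $\{f_D\}$. On the two solution spaces, $\mathcal S^*\mathcal S$ and $\mathcal S\mathcal S^*$ act by the same nonzero scalar.

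(3) By (3.3), $\mathcal S$ is a sum of terms $C^jg^2Mm_\kappa M'$ with $M,M'\in\mathfrak R$. Each $C^jg$ preserves $\mathbb C[T]^W$ by Lemma 2.1. The leading terms of $\mathcal S$ and $\mathcal S^*$ multiply to $f_0(\lambda-\rho)$, which gives the leading exponent.

(4) We have $\psi_\lambda=b(\lambda)\Psi_Ce^{\lambda+\delta}$. Since $hC^jg^2\in g\mathcal E_\vartheta g$, Step 2 and (M3) show that $\Psi_C^{-1}h\mathcal S\Psi$ is a finite sum.

(5) Step 2 and its reversed form do not use (3.1). Apply the reversed form to the system with all $c_{\mathfrak a}=1$, for which $\Psi=1$. It shows that $g^2\Psi_C$ is a finite sum. ∎

## 4. Generalized Macdonald–Ruijsenaars systems

### 4.1. The relative system

Let $R$ be a reduced irreducible root system. Consider the DAHA of type $\widehat R$ or $\widehat R^\vee$ of [FS, §§2, 6], with $\hbar>0$ and $t_\beta=e^{\eta_\beta/2}$, $\eta_\beta>0$. It is the algebra of Subsection 2.2 in which $L$ is $\hbar$ times the coweight lattice. The half-spaces are those on which an affine root $\mathfrak a$ is positive, and
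$$c_{\mathfrak a}=\frac{t_{\mathfrak a}^{-1}-t_{\mathfrak a}e^{-\mathfrak a}}{1-e^{-\mathfrak a}}.$$

Let $S_0$ be a set of simple roots. It spans a subspace $V_0$, with root subsystem $R_0$ and Weyl group $W_0$. Put $\overline V=V_0^\perp$ and denote the projection onto $\overline V$ by a bar. Let $\mathcal D_0=x_0+\overline V_{\mathbb C}$, $x_0\in V_0$, be the plane on which $\mathfrak a=\eta_{\mathfrak a}$ for the affine roots corresponding to $S_0$.

As in [FS], assume that each component of $R_0$ has generalized Coxeter number $\hbar$. Equivalently, $\mathfrak a=\eta_{\mathfrak a}$ on $\mathcal D_0$ for *all* simple affine roots of $R_0$. By [FS, §§4.1, 6], if $M_f=\sum a_\nu\tau(\nu)$, then the operators
$$\overline{M_f}=\sum_\nu a_\nu|_{\mathcal D_0}\,\tau(\bar\nu)$$
form a commutative algebra $\overline{\mathfrak R}$. They satisfy $\overline{M_f}(\varphi|_{\mathcal D_0})=(M_f\varphi)|_{\mathcal D_0}$ for invariant $\varphi$.

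Let $\overline T\subset T$ be the image of $\mathcal D_0$. It is a torus with origin $x_0$, and we write $\overline P$ for its character lattice. Let $N$ be the stabilizer of $S_0$ in $W$. Let $\overline W\subset N$ be generated by the elements acting as reflections on $\overline V$, and let $\overline\Sigma\subset\overline P$ be the corresponding set of roots. Let $\rho_0$ be the part of $\rho$ coming from the positive roots of $R_0$. Put
$$\bar f(\lambda)=f(\lambda-\rho_0),\qquad \lambda\in\overline V{}^*_{\mathbb C}.$$
Both $\bar f$ and $\overline{M_f}$ are $N$-invariant, and $\mathbb C[\overline L]$ is finite over the algebra of all $\bar f$.

**Theorem 4.1.** *There is a Macdonald–Ruijsenaars system $\{M'_f\}$ for the data $(\overline V,\overline L,\overline P,\overline W)$ such that Theorem 3.1 applies to $\mathcal C=\overline{\mathfrak R}$, with $f_D=\bar f$ for $D=\overline{M_f}$. In particular, the relations* (1.1) *and Corollary 3.2 hold.*

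The parameters of this *relative system* are found as follows. Let $\alpha\in\overline P$ be primitive and normal to the trace of a wall on $\mathcal D_{\mathbb R}=x_0+\overline V$. Write $\alpha(\overline L)=p_\alpha\mathbb Z$ and put
$$\phi_\alpha=\prod c_{\mathfrak a}|_{\overline T},\qquad\text{the product over }\mathfrak a\text{ with }\ \mathfrak a\cap\mathcal D_{\mathbb R}=\{\alpha<y\},\ \ 0\le y<p_\alpha. \tag{4.1}$$
For other $\alpha$ put $\phi_\alpha=1$. Define real numbers $k_\alpha$ and functions $\vartheta_\alpha$ by (2.1) and (2.2). The relative system is one with these $\vartheta_\alpha$ and $k_\alpha$ for $\alpha\in\overline\Sigma$.

**Proposition 4.2.** *We have $\vartheta_\alpha=0$ for $\alpha\notin\overline\Sigma$. The family $(\vartheta_\alpha)_{\alpha\in\overline\Sigma}$ is a type, and $\overline{\mathfrak R}$ has this type. With $S_0=\emptyset$, the same holds for every system of Subsection 2.2.*

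We prove the proposition in Subsections 4.2 and 4.3, and the theorem in Subsection 4.4.

### 4.2. Galleries and localization

Remove from $V$ the walls parallel to $\overline V$, and let $U$ be the component containing $A$. This tube is the product of $\overline V$ and a bounded alcove of $R_0$. Since $\mathcal D_{\mathbb R}\subset U$, no wall contains $\mathcal D_{\mathbb R}$. Hence all coefficients of elements of $\mathcal H$ can be restricted to $\overline T$. Our assumption says that $c_{\mathfrak a}|_{\overline T}=0$ for the half-spaces bounding $U$.

The stabilizer $\Gamma_0$ of $\mathcal D_{\mathbb R}$ in $\Gamma$ preserves $U$. Its linear parts lie in $W_0N$, so it acts on $\mathcal D_0$ through $N\ltimes\overline L$. This action map is onto. Indeed, $N$ fixes $x_0$. For $\nu\in L$, compose $\tau(\nu)$ with the element of the affine Weyl group of $R_0$ that returns $U+\nu$ to $U$. The composite permutes the equations $\mathfrak a=\eta_{\mathfrak a}$ of $\mathcal D_0$ and acts on $\mathcal D_0$ as $\tau(\bar\nu)$.

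It follows that $\vartheta_\alpha(z)$ is the total order along $H(\alpha,z)\subset\overline T$ of all the $c_{\mathfrak a}|_{\overline T}$ with $\mathfrak a\cap\mathcal D_{\mathbb R}=\{\alpha<y\}$, $y\in\mathbb R$.

Expand a product of the operators $T_i=c_is_i+(t_i-c_i)$. The terms are indexed by folded galleries starting at $A$. At each step the gallery either leaves a half-space $\mathfrak a$, with factor $c_{\mathfrak a}$, or is folded at its wall, with factor $t_{\mathfrak a}-c_{\mathfrak a}$. A fold reflects the rest of the gallery. Therefore
$$\text{a gallery that leaves }U\text{ contributes zero on }\overline T. \tag{4.2}$$
Write $f(Y)=\sum h_\gamma\gamma$. Then the coefficient of $\tau(\nu)$ in $\overline{M_f}$ is
$$\bar a_\nu=\sum_{\gamma A\subset U,\ \overline{\gamma0}=\nu}h_\gamma|_{\overline T}. \tag{4.3}$$

Call a prime divisor of $\overline T$ *special* if it is a zero or a pole of some nonzero $c_{\mathfrak a}|_{\overline T}$. The special divisors form finitely many $\overline L$-orbits. Along any other divisor all $\bar a_\nu$ are regular and $\vartheta=0$.

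Fix a special divisor $H=H(\alpha,z)$. Let $\mathcal O$ be the local ring of $T$ along $H$, and let $G\subset\Gamma$ be the finite group fixing $H$ pointwise. A *$G$-wall* is a wall whose reflection lies in $G$. For all other walls, $c_{\mathfrak a}\in\mathcal O$. For each $v\in\Gamma$ choose a minimal gallery from $A$ to $vA$. Let $T_v^G$ be the sum of those terms of $T_v$ that are folded only at $G$-walls. It is supported on the coset $Gv$.

**Lemma 4.3.** *For any choice of the galleries, the elements $T_v^G$ form an $\mathcal O$-basis of $\mathcal O\mathcal H$.*

**Proof.** We first show that the components of $h\in\mathcal O\mathcal H$ on the cosets $G\gamma$ lie in $\mathcal O\mathcal H$. Choose $\varphi\in\mathbb C[T]$ so that the functions $(\gamma\varphi)|_H$ are different for the different cosets meeting the support of $h$. Right multiplication by $\varphi$ is $\mathcal O$-linear, and it multiplies the coefficient of $\gamma$ by $\gamma\varphi$. The polynomials $\prod_{u\in G}(X-u\gamma\varphi)\in\mathcal O[X]$, one for each coset, are pairwise comaximal. So the projections onto the cosets are polynomials over $\mathcal O$ in this right multiplication.

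The element $T_v^G$ is obtained by multiplying by the generators one at a time and projecting onto a coset after each step. Hence $T_v^G\in\mathcal O\mathcal H$. The difference $T_v^G-T_v$ is supported on elements of smaller length, and (M1) finishes the proof. ∎

A minimal gallery crosses each $G$-wall at most once. So the pole orders of all the $\bar a_\nu$ are bounded by the number of reflections in $W$.

### 4.3. Poles and zeros

Call a point of $V$ *far* if its distance from the hyperplane $\operatorname{Re}H+V_0$ exceeds a large constant, which will not depend on $H$.

Pass to the quotient of $V$ by the directions of $\operatorname{Re}H$, and take the image of $\operatorname{Re}H$ as the origin. There $G$ acts linearly, $\mathcal D_{\mathbb R}$ becomes a line $\ell$, and $U$ lies within bounded distance of $\ell$. The stabilizer of $\ell$ in $G$ is $G_0=G\cap\Gamma_0$. Only finitely many configurations of lines $u\ell$ occur as $H$ varies. Hence the closed tubes $u\overline U$ with different axes are disjoint outside a ball of bounded radius. For a sufficiently large constant we obtain three facts.

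**(a)** If $y\in U$ is far, $u\in G$ and $uy\in U$, then $u\in G_0$.

**(b)** Let $y,y'\in U$ be far. If the segment from $y$ to $uy'$ lies in the union of these closed tubes, then $u\in G_0$. Indeed, a segment that changes tubes passes through the ball. Its endpoints then lie in almost opposite directions from the origin, so their axes coincide.

**(c)** The $G$-walls meet $U$ only within bounded distance of $\operatorname{Re}H+V_0$. So do the walls for which $c_{\mathfrak a}|_{\overline T}$ is nonzero and vanishes on $H$. All these walls are transversal to $\ell$.

**Proof of Proposition 4.2.** *Poles.* Let $\gamma A\subset U$ with $\gamma0$ far, and let $h\in\mathcal O\mathcal H$ be supported on $G\gamma$. By (4.2) and (a), only the terms in $G_0\gamma$ survive on $\overline T$. The group $G_0$ acts on $\overline T$ either trivially or through $\{1,r\}$, where $r\in\overline W\ltimes\overline L$ has mirror $H$. Thus
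$$(h\varphi)|_{\overline T}=b\,\varphi_1+b'\,r\varphi_1,\qquad \varphi_1=(\gamma\varphi)|_{\overline T},$$
with $b'=0$ in the first case. By (M1), this is regular along $H$ for every $\varphi_1\in\mathbb C[\overline T]$. So $b+b'$ is regular, and $b$ has at most a simple pole.

Summing over the cosets in (4.3), we see that the $\bar a_\nu$ with $\nu$ far satisfy (P) along $H$.

*Zeros.* Suppose that $0$ is also far, and choose the sign of $\alpha$ so that $\log|z|>0$. For $v=u\gamma\in G\gamma$, use the gallery along a generic segment from a point of $A$ near $0$ to a point of $vA$ near $v0$. A term of $T_v^G$ survives on $\overline T$ only if the folded segment stays in $\overline U$. By (b), $T_v^G$ therefore vanishes on $\overline T$ unless $u\in G_0$.

Let $u\in G_0$, so that the segment lies in $U$. If $v0$ is on the same side of $\operatorname{Re}H+V_0$ as $0$, then by (c) the element $T_v^G$ is a multiple of $v$.

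If $v0$ is on the opposite side, the segment crosses all the walls in (c). The coefficient of $v$ then has order exactly $\vartheta_\alpha(z)$ along $H$. Any other surviving term belongs to some $u'v$, where $1\ne u'\in G_0$ is a product of reflections in walls. Such an element fixes no point of an open alcove, so it acts on $\mathcal D_{\mathbb R}$ as $r$. Hence $u'v0$ is on the same side as $0$.

Lemma 4.3 and (4.3) now give
$$\operatorname{ord}_H\bar a_\nu\ge\vartheta_\alpha(z)\quad\text{if $0$ and $\nu$ are far and on opposite sides.} \tag{4.4}$$
If $\vartheta_\alpha(z)\ge0$, then (4.4) and (P) show that $\bar a_\nu$ is also regular for far $\nu$ on the same side as $0$.

*The functions $\vartheta_\alpha$.* Translating $H$ by $\overline L$, we may assume that $0$ is far. Apply the statement on poles to $T_v^G$ with $v0$ on the opposite side. It gives $\vartheta_\alpha(z)\ge-1$, with equality only on mirrors. The sum of $\vartheta_\alpha$ over a period is zero, since $\phi_\alpha$ is finite and nonzero at $0$ and $\infty$. For $\alpha\notin\overline\Sigma$ there are no mirrors, so $\vartheta_\alpha=0$. The remaining $\vartheta_\alpha$ are $N$-invariant and form a type. In particular, whether $\vartheta=-1$ along $H$ does not depend on the sign of $\alpha$.

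*Conclusion.* There are finitely many special divisors for which $0$ is not far. Let $g\in\mathbb C[\overline T]^{\overline W}$ vanish to high order on all of them. If $\nu$ is not far from $H$, then $g(x-\nu)$ vanishes to high order on $H$. Since the pole orders are uniformly bounded, $\overline{M_f}\,g$ satisfies (P) and $g\overline{M_f}\,g$ satisfies (Z) for every $f$.

For $S_0=\emptyset$ we have $U=V$, and the argument uses nothing beyond Subsection 2.2. ∎

### 4.4. Proof of Theorem 4.1

Take $\zeta\in\overline V$ generic. As positive roots of $R$, take the positive roots of $R_0$ and the roots that are positive on $\zeta$. Let $\lambda\in P$ be dominant and vanish on $V_0$.

Every exponent $\mu\ne\lambda$ of $m_\lambda$ or $M_fm_\lambda$ satisfies $\mu(\zeta)<\lambda(\zeta)$. Otherwise $\lambda-\mu$ would lie in the span of $R_0$, which would give $|\mu|>|\lambda|$. By (M2), $\overline{M_f}$ therefore maps a polynomial with leading term $e^\lambda$ to $f(\lambda-\rho)e^\lambda$ plus lower terms. Such $\lambda$ are Zariski dense, and the same argument applies to $-\zeta$. Hence $\overline{M_f}$ is bounded, with symbol
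$$\bar f(\lambda-\bar\rho),\qquad \bar\rho=\rho-\rho_0=\tfrac12\sum_{\alpha(\zeta)>0}k_\alpha\alpha .$$
The last equality follows by counting the walls between $x_0$ and $x_0+\nu$ for $\nu\in L\cap\overline V$. Since $\mathbb C[\overline L]$ is finite over $\{\bar f\}$, some $\overline{M_f}$ is nondegenerate.

The number $e^{k_\alpha p_\alpha}=\phi_\alpha(\infty)/\phi_\alpha(0)$ is the product of the poles of $\phi_\alpha$ divided by the product of its zeros. So $\vartheta_\alpha$ determines it modulo $e^{p_\alpha\mathbb Z}$. This has two consequences.

First, $k_\alpha\in\mathbb Z$ for $\alpha\notin\overline\Sigma$, by Proposition 4.2.

Second, take a Macdonald–Ruijsenaars system of type $\vartheta$. For each orbit in $\overline\Sigma$, we can multiply one parameter $z_j$ by a power of $e^{p_\alpha}$ and choose the sign of one $t_{\mathfrak a}$ so that this system has the given $k_\alpha$. Its vector $\rho'$ then satisfies
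$$\delta:=\bar\rho-\rho'=\tfrac12\sum_{\alpha\notin\overline\Sigma,\ \alpha(\zeta)>0}k_\alpha\alpha . \tag{4.5}$$
For a reflection $s\in\overline W$, the vector $(1-s)\delta$ is the sum of $k_\alpha\alpha$ over the $\alpha\notin\overline\Sigma$ with $\alpha(\zeta)>0>(s\alpha)(\zeta)$. The involution $\alpha\mapsto-s\alpha$ acts freely on this set. So the sum lies in $(1-s)\overline P$, and $\delta$ is a weight. Condition (3.1) holds with $f_D=\bar f$. ∎

**Example 4.4.** For $R=E_8$ and $S_0$ of type $A_1$, the relative system is the Macdonald system of type $E_7$ with the same $\hbar$ and with $\eta=\hbar/2$.

For the $F_4$ operator of [FS, §4.5] we have $\overline W=W(B_3)$. With $[u]=e^{u/2}-e^{-u/2}$, formula (4.1) gives
$$\phi_{x_i\pm x_j}=\frac{[x_i\pm x_j+\eta_1]}{[x_i\pm x_j]},\qquad \phi_{x_i}=\frac{[x_i+\hbar/2]\,[x_i-\hbar/2+\eta_1]^2}{[x_i]\,[x_i-\hbar/2]^2}.$$
Its relative system is thus a specialization of the Koornwinder system in three variables.

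## 5. Root systems of Lie superalgebras

### 5.1. Operators preserving quasi-invariants

Identify $V^*$ with $V$ and suppose $P=L$. Put $\mathcal T_\nu=\tau(-\nu)$ and $[u]=e^{u/2}-e^{-u/2}$.

Let $\Omega\ni0$ and $B=-B$ be finite $W$-invariant subsets of $L$, with $\Omega$ spanning $V$. Suppose the vectors of $B$ are primitive, lie outside $\Sigma$ and have a common square length $n$. For $\alpha\in B$ and $0\ne\nu\in\Omega$, assume one of the following:

- $(\alpha,\nu)=0$ and $\nu\pm\alpha\notin\Omega$;
- $(\alpha,\nu)\ne0$ and exactly one of $\nu\pm\alpha$ lies in $\Omega$.

Assume also that $(\alpha,\nu)=n$ only for $\nu=\alpha$. Consider a $W$-invariant operator
$$\mathcal M=\sum_{0\ne\nu\in\Omega}a_\nu(\mathcal T_\nu-1),\qquad a_\nu=K_\nu\,a_\nu^0\prod_{\alpha\in B,\ \nu-\alpha\in\Omega}\frac{[(\alpha,x)-n/2]}{[(\alpha,x+\nu)-n/2]}, \tag{5.1}$$
where the constants $K_\nu\ne0$ are $W$-invariant. Let $\mathfrak R$ be a Macdonald–Ruijsenaars system of type $\vartheta$. For $\alpha\in B$ write $x_\pm=x\pm\alpha/2$. We impose four conditions.

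**(Q0)** The ratio $a_\nu^0/c_{-\nu}$ tends to $1$ in the directions $\pm\zeta$. This ratio and all the $c_{\mathfrak a}$ have poles only on mirrors where $\vartheta=-1$.

**(Q1)** Each pole of $a_\nu$ is simple and has a partner $\mu\in\Omega$. Either the pole is a mirror whose reflection exchanges $-\nu$ and $-\mu$, or it is $(\alpha,x+\nu)=n/2$ and $\mu=\nu-\alpha$. If $\mu\ne0$, then $a_\nu+a_\mu$ is regular there.

**(Q2)** On $(\alpha,x)=0$ we have $a_\nu(x_-)=a_{\nu-\alpha}(x_+)$ if $0\ne\nu-\alpha\in\Omega$, and $a_\nu(x_-)=a_\nu(x_+)$ if $(\alpha,\nu)=0$.

**(Q3)** If $\alpha\in B\cap\Omega$, then $a_\alpha(x_-)+a_{-\alpha}(x_+)$ is regular on $(\alpha,x)=0$.

**Lemma 5.1.** *Under these conditions, Theorem 3.1 applies to $\mathcal C=\mathbb C[\mathcal M]$ and $\mathfrak R$.*

**Proof.** Let $Q$ consist of the $\varphi\in\mathbb C[T]^W$ such that $\varphi(x_+)=\varphi(x_-)$ on $(\alpha,x)=0$ for all $\alpha\in B$. Let $\varphi\in Q$. By (Q1), the poles of $\mathcal M\varphi$ cancel in pairs. A pole with partner $0$ is removed by the vanishing of $(\mathcal T_\nu-1)\varphi$.

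On $(\alpha,x)=0$, the coefficient $a_\nu(x_\pm)$ vanishes when $\nu\mp\alpha\in\Omega$. The other terms of $\mathcal M\varphi(x_+)-\mathcal M\varphi(x_-)$ cancel by (Q2) and (Q3). So $\mathcal MQ\subset Q$. Since $Q$ contains a nonzero ideal $g\,\mathbb C[T]^W$, every $\mathcal M^jg$ satisfies (P) by Lemma 2.1.

Let $H=H(\beta,z)$ with $\beta\in\Sigma$ and $\vartheta_\beta(z)\ge0$. By (Q0), the coefficient of $\tau(\nu)$ in $\mathcal M$ is divisible along $H$ by $c_\nu$. This passes to the powers of $\mathcal M$, because $c_{\nu+\nu'}$ divides $c_\nu(x)c_{\nu'}(x-\nu)$ along $H$. The order of $c_\nu$ along $H$ is $\vartheta_\beta(z)$ when $\log|z|$ lies in $[0,\beta(\nu))$ and is far from both ends. Enlarging $g$ therefore gives (Z).

Finally, $\mathcal M$ is bounded, with symbol
$$\sum_\nu K_\nu e^{(\lambda-\rho-\delta,\nu)}+\text{const},\qquad \delta=\tfrac12\sum_{\alpha\in B,\ (\alpha,\zeta)>0}\alpha.$$
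This $\delta$ is a weight by the argument following (4.5). ∎

### 5.2. The operators

**Classical series.** Take orthogonal vectors $e_i$ and $e'_l$ of square lengths $\hbar$ and $\xi$. The generalized Koornwinder operator of [FS, §5.2] has the form (5.1) with
$$\Omega=\{0,\pm e_i,\pm e'_l\},\qquad B=\{\pm e_i\pm e'_l\}.$$
Here $a^0_\nu=c_{-\nu}$ for the product of the two Koornwinder systems obtained by omitting the interaction between the two kinds of particles.

The Sergeev–Veselov operator [FS, (1.2)] has the same form with $\Omega=\{0,e_i,e'_l\}$ and $B=\{\pm(e_i-e'_l)\}$. This holds up to a translation of the variables, a constant factor and an additive constant.

**Exceptional cases.** Let $\Omega$ consist of $0$ and all the roots in the table. Let $L=\mathbb Z\Omega$, and let $W$ be generated by the reflections in the roots outside $B$.

| | $B$ | other roots |
|---|---|---|
| $D(2,1;\varkappa)$ | $\frac12(\pm e_1\pm e_2\pm e_3)$ | $\pm e_i$ |
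| $F(4)$ | $\frac12(\pm e_0\pm e_1\pm e_2\pm e_3)$ | $\pm e_i,\ \pm e_i\pm e_j,\ \pm e_0$ |
| $G(3)$ | $\pm e_0\pm e_i$ | $\pm e_i,\ e_i-e_j,\ \pm e_0,\ \pm2e_0$ |

Here $1\le i\ne j\le3$. For $D(2,1;\varkappa)$ the $e_i$ are orthogonal, of arbitrary lengths. In the other two cases $(e_i,e_i)=2a$, $(e_0,e_0)=2b$ and $(e_0,e_i)=0$. The $e_i$ are orthogonal for $F(4)$, and $e_1+e_2+e_3=0$ for $G(3)$. These are the deformed root systems of [SV1]. We take the independent square lengths to be linearly independent over $\mathbb Q$. The assumptions of Subsection 5.1 on $\Omega$ and $B$ then follow from the table.

The function $a_\nu^0$ has one factor for each line spanned by a root $\beta\notin B$. Take $\beta$ primitive, and let $\nu-i\beta,\dots,\nu+j\beta$ be the $\beta$-string through $\nu$ in $\Omega$. With $w=(\beta,x)$ and $p=(\beta,\beta)/2$, the factor is
$$E_{ij}(w)=\frac{[w+(i-j)p]}{[w]}\prod_{l=1}^i\frac{[w+lp-n]}{[w+lp]}\prod_{l=1}^j\frac{[w-lp+n]}{[w-lp]}. \tag{5.2}$$
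Up to constants these are the two-variable coefficients of the Noumi–Sano operators [NS], which also occur in the deformed operators of [HLNR].

There is one exception. For the line of $e_0$ in $G(3)$ the factor is $F_{ij}(v)$, where $v=(e_0,x)$, $F_{ji}(v)=F_{ij}(-v)$, $F_{00}=1$ and
$$F_{20}(v)=\frac{[v-2a-b][v-a-b][2v+2b-2a]}{[v+b][2v][v+b-a]},\qquad F_{11}(v)=\frac{[v\pm(2a+b)]}{[v\pm b]},$$
$$F_{40}(v)=F_{20}(v)F_{20}(v+2b),\qquad F_{31}(v)=F_{20}(v)\frac{[v+b\pm2a]}{[v+b\pm2b]}.$$
From here on, $[u\pm c]$ means $[u+c][u-c]$. Finally,
$$K_\nu=\frac{[n-(\nu,\nu)/2]}{[(\nu,\nu)/2]},\qquad\text{except that}\quad K_{\pm e_0}=\frac{[a+2b][2a]}{[a][2b]}\ \text{ for }G(3).$$

**Theorem 5.2.** *Let $\mathcal M$ be any of these five operators, with generic parameters. Then Theorem 3.1 and Corollary 3.2 apply to $\mathbb C[\mathcal M]$. Thus $\mathcal M$ is completely integrable. It is a Darboux transform of an operator of the Macdonald–Ruijsenaars system with root system $A\times A$, $BC\times BC$, $A_1^3$, $B_3\times A_1$ or $G_2\times BC_1$, respectively.*

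### 5.3. Proof of Theorem 5.2

We verify (Q0)–(Q3). Note that $E_{k0}(w)=\prod_{l=0}^{k-1}E_{10}(w+lp)$. In the exceptional cases, take the system $\mathfrak R$ whose $c_{-\nu}$ are built from the shifts of $E_{10}$ and $F_{20}$. The functions $E_{ij}/E_{i-j,0}$ for $i\ge j$, $F_{11}$ and $F_{31}/F_{20}$ tend to $1$ at both ends, and their poles lie on mirrors with $\vartheta=-1$. This gives (Q0). The formulas also show that all poles are simple and have partners in the corresponding string.

Each remaining condition concerns a line of roots. We compare the factors of that line separately, and group all other factors according to the planes containing the line. We show that the two products agree in each plane. For (Q3), since $-1\in W$, it suffices that each plane contributes to $a_\alpha(x_-)$ an even function on $(\alpha,x)=0$.

Partners of the form $\mu=s_\beta\nu$ need no check, by $W$-invariance. So, apart from the lines of $B$, we need only the lines of the $e_i$ in $F(4)$ and $G(3)$, and the line of $e_0$ in $G(3)$.

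**The line itself.** Let $\mu=\nu-\alpha\ne0$ with $\alpha\in B$. Both (Q1) and (Q2) require
$$K_\nu[(\alpha,\nu)]=K_\mu[n-(\alpha,\nu)]. \tag{5.3}$$
If $\mu\in B$, then $K_\mu=1$ and $(\alpha,\nu)=(\nu,\nu)/2$, so (5.3) holds. The case $\nu\in B$ is symmetric. The only other exceptional pair, up to symmetry, is $(e_0,-e_i)$ in $G(3)$, where (5.3) is the definition of $K_{e_0}$.

On the other lines, the ratio of the two factors at their common pole must be $-K_\mu/K_\nu$. This follows from the evaluations
$$\frac{E_{20}}{E_{11}}(-a)=-\frac{[n-a][2a]}{[a][n-2a]},\qquad \frac{E_{30}}{E_{21}}(-2a)=\frac{E_{30}}{E_{12}}(-a)=-\frac{[n-a][3a]}{[a][n-3a]},$$
$$\frac{F_{20}}{F_{11}}(-b)=-\frac{[n-a]}{[a]},\qquad \frac{F_{40}}{F_{31}}(-3b)=\frac{F_{40}}{F_{13}}(-b)=-K_{e_0}\frac{[4b]}{[n-4b]}.$$

**Planes with two orthogonal lines of roots.** The factor of the second line is the same for $\nu$ and $\mu$, and is unchanged by shifts along the first line. Its contribution to (Q3) is $1$.

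**Planes with roots $\pm\alpha,\pm\alpha'\in B$ and $\pm\beta$, where $\beta=\alpha-\alpha'$.** A translate of the plane meets $\Omega$ in parallel $\beta$-strings. Their lengths are $(k+1,k)$ for some $k\ge0$, or $(1,2,1)$, or $(2,3,2)$ for the plane itself. Put $w=(\beta,x)$ in (Q1) and $w=(\beta,x_-)$ in (Q2). The conditions are unchanged if $\alpha$ is negated and $\nu,\mu$ are interchanged.

*Lengths $(k+1,k)$.* Let $\nu$ be in the longer string at position $(i+1,j)$, and let $\mu=\nu-\alpha$. Then $(\alpha,\nu)=(i+1)p$ and $(\alpha',\nu)=jp$. The identities needed for (Q1), for (Q2), and for (Q2) when $(\alpha,\nu)=0$ are
$$E_{i+1,j}(w)\frac{[w+(i+1)p]}{[w+(i+1-j)p]}=E_{ij}(w)\frac{[w+(i+1)p-n]}{[w+(i-j)p]},$$
$$E_{i+1,j}(w)\frac{[w+n]}{[w+n-jp]}=E_{ij}(w+p)\frac{[w+p-n]}{[w-jp]},$$
$$E_{0j}(w)\frac{[w+n]}{[w+n-jp]}=E_{0j}(w+p)\frac{[w+p]}{[w+p-jp]}.$$
All three follow from (5.2) by cancellation. For two points of the same $\beta$-string, the factors of $\alpha$ and $\alpha'$ have the same numerators, and their denominators are interchanged on the mirror.

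*Lengths $(1,2,1)$.* Let $\nu$ be a string of length one and put $c=(\alpha,\nu)$. Both products equal $[w+c]/[w]$ in (Q1), and $[w+n]/[w+n-c]$ in (Q2).

*Lengths $(2,3,2)$.* For the pair $(\beta,-\alpha')$, the common values in (Q1) and (Q2) are
$$\frac{[w+p-n]^2}{[w][w+p]}\qquad\text{and}\qquad\frac{[w+p-n][w+2p-n]}{[w+p]^2}.$$
The contribution to (Q3) is the even function $[w\pm(n-p/2)]/[w\pm p/2]$ of $w=(\beta,x)$. This completes the case $D(2,1;\varkappa)$.

**Planes of types $B_2$ and $G_2$.** Write $E$ for the factors of short roots and $E'$ for those of long roots. In $F(4)$, the pair $(e_1+e_2,e_1)$ in the two $B_2$ planes containing $e_2$ gives
$$E_{11}(w)=E'_{10}(w-a)E'_{10}(-w-a),\qquad E'_{20}(w-a)=E'_{10}(w-a)E'_{10}(w+a).$$
In $G(3)$, the pair $(e_0+e_1,e_0)$ gives
$$E_{11}(w)E_{11}(a-w)=E_{10}(-w)E_{10}(w-a)E'_{10}(-w-a)E'_{10}(w-2a).$$
The pairs $(e_1-e_3,-e_3)$ and $(e_1-e_3,e_2)$ both reduce to
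$$E_{21}(w)=E_{10}(w)E'_{10}(w-a)E'_{10}(-w-2a).$$
These identities again follow from (5.2). This completes the case $F(4)$.

**The plane of $e_1,e_0$ in $G(3)$.** Put $w=(e_1,x)$ and $v=(e_0,x)$. Label a root by $(s,t)$ if its projection to the plane is $se_1+te_0$. Apart from the factors of $B$, the products are:

| $(1,1)$ | $(1,0)$ | $(0,1)$ | $(0,2)$ | $(\frac32,0)$ | $(\frac12,0)$ | $(\frac12,1)$ | $(0,0)$ |
|---|---|---|---|---|---|---|---|
| $E_{20}F_{20}$ | $E_{20}F_{11}$ | $E_{11}F_{31}$ | $F_{40}$ | $E_{30}$ | $E_{21}F_{11}$ | $E_{10}F_{20}$ | $1$ |

Up to symmetry there are seven pairs along $e_0$ or $e_1$. Substitution gives the same value for both members of each pair:

| pair | mirror | common value |
|---|---|---|
| $(1,1),(1,0)$ | $v=-b$ | $E_{20}(w)\frac{[w-a-2b][w-a]}{[w+a][w+a-2b]}$ |
| $(\frac12,1),(\frac12,0)$ | $v=-b$ | $E_{10}(w)\frac{[w\pm(a+2b)]}{[w][w+2a]}$ |
| $(0,2),(0,1)$ | $v=-3b$ | $\frac{[w\pm(a+4b)]}{[w\pm a]}$ |
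| $(0,2),(0,-1)$ | $v=-b$ | $\frac{[w\pm(a+2b)]}{[w\pm(a-2b)]}$ |
| $(1,1),(0,1)$ | $w=-a$ | $F_{20}(v)\frac{[v\pm(2a+b)]}{[v+b][v+3b]}$ |
| $(\frac32,0),(\frac12,0)$ | $w=-2a$ | $\frac{[v\pm(3a+b)]}{[v\pm b]}$ |
| $(\frac32,0),(-\frac12,0)$ | $w=-a$ | $\frac{[v\pm(2a+b)]}{[v\pm(a-b)]}$ |

For $\alpha=e_1+e_0$ we use the identity
$$\Theta(z):=F_{20}(z-b)[2z-2b]=E_{20}(z-a)[2z-2a]. \tag{5.4}$$
Up to sign there are four pairs $(\nu,\nu-\alpha)$. For $\nu=(0,2)$ and $\nu=(\frac32,0)$, both (Q1) and (Q2) reduce to (5.4). For $\nu=(0,1)$, after using (5.4), they become
$$E_{11}(v+b-a)F_{31}(v)=F_{20}(v)F_{11}(v),\qquad E_{11}(v+a+b)F_{31}(v)=F_{20}(v)F_{11}(v+2b).$$
For $\nu=(\frac12,0)$ they become
$$E_{21}(w)F_{11}(w-b)=E_{10}(-w)E_{20}(w-a),\qquad E_{21}(w)F_{11}(w+a+b)=E_{10}(-w-2a)E_{20}(w).$$
Each of these holds by cancellation, using $n=2a+2b$. A root orthogonal to $\alpha$ has label $(0,0)$ and contributes $1$. The contribution to (Q3) is the even function $-\Theta(v)\Theta(-v)/[2v\pm2b]$. This completes the case $G(3)$.

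**Classical series.** The planes involving a third particle have been treated above, with $k\le1$. In type $A$ there are no others, and (5.3) holds because $K_{e'_l}/K_{e_i}=[\hbar]/[\xi]$.

In type $BC$ there remains the plane of $e_i,e'_l$, with coordinates $x,y$. The one-particle factors and constants in [FS, §5.2] can be written as
$$\frac{\Xi(x+\hbar/2)}{[\hbar][2x]}\qquad\text{and}\qquad\frac{\Xi(y+\xi/2)}{[\xi][2y]}$$
with the same function $\Xi$. The constants $1/[\hbar]$ and $1/[\xi]$ satisfy (5.3). In both (Q1) and (Q2) the two arguments of $\Xi$ take a common value $z$. The two products then equal
$$\frac{\Xi(z)[2z-n]}{[2z-\hbar][2z-\xi]}\ \text{ in (Q1)},\qquad \frac{\Xi(z)}{[2z]}\ \text{ in (Q2)}.$$
Lemma 5.1 now proves the theorem. ∎

**Remark 5.3.** In Theorems 4.1 and 5.2, the relations (3.2) persist for all complex parameters at which the operators are defined. Choose the exponentials of the free parameters to be algebraically independent. By (3.3), $\mathcal S$ and $\mathcal S^*$ can be taken to depend algebraically on them. Restrict to a generic curve through the required point, and divide $\mathcal S$ and $\mathcal S^*$ by suitable powers of a local parameter. The limits are nonzero and satisfy (3.2). The limit of $f_0$ is finite and nonzero, because $\mathbb D$ has no zero divisors and $f\mapsto M_f$ remains injective.

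## 6. Concluding remarks

The generalized systems of [FS] and the three exceptional systems have, at generic eigenvalues, the same eigenspaces as ordinary Macdonald–Koornwinder systems. Analytic results on the Harish-Chandra series, such as the meromorphic continuation in [S2], therefore pass to $\psi_\lambda$ wherever they apply to the relative system.

Some questions remain. Corollary 3.2 does not describe the eigenspaces on the hypersurface $\chi(\mathcal S\mathcal S^*)=0$, where $\mathcal S$ may have a kernel. Formula (3.3) gives an intertwiner in finitely many steps, but usually not one of smallest order, and a closed formula for the smallest one would be useful. We have also not addressed the question in [FS, §7] about the composition series of the polynomial representation.
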